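\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\LARGE \bf Holomorphic vertex operator algebras\\[2mm] and free field realizations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}

\noindent
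\textbf{Abstract.}
We determine which strongly rational holomorphic vertex operator algebras have a free field realization. Such an algebra embeds in a lattice vertex superalgebra, of any signature and with no condition on gradings or conformal vectors, if and only if it is itself a lattice vertex operator algebra. In particular, the moonshine module has no free field realization.

\vspace*{8mm}

\section*{Introduction}

One of the main ways to study a vertex operator algebra (VOA) is to express its fields in terms of free fields. Realizations of this kind are known for affine vertex algebras and $W$-algebras \cite{Fr}, for many of their simple quotients \cite{Ad,BMR}, and for many logarithmic theories (see \cite{CLR}). This leads to the question whether every rational VOA, and in particular the moonshine module $V^\natural$ of \cite{FLM}, has a free field realization. In this paper, we show that the answer is no, and we solve the existence problem for all strongly rational holomorphic VOAs.

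The usual free fields are Heisenberg algebras, free fermions, symplectic fermions, $\be\ga$-systems and vertex operators of lattices, which may be indefinite or degenerate. Any finite tensor product of these is contained in the vertex superalgebra $V_L$ of a non-degenerate integral lattice $L$. We therefore define a {\it free field realization} of $V$ to be any embedding $V\to V_L$. Lattice vertex superalgebras have a large supply of subalgebras. Indeed, M. Roitman proved that they contain the free vertex algebras \cite{Ro}, so that every finitely generated vertex algebra is a quotient of a subalgebra of some $V_L$.

If $V$ is holomorphic, then an embedding $V\to V_L$ gives a factorization $V_L\cong V\otimes C$. Suppose that $V=V^\natural$, that $L$ is positive-definite and that the embedding preserves weights. Since $V^\natural_1=0$, all the currents of $V_L$ lie in $C$, which is absurd. For indefinite $L$ this argument breaks down, because $C$ has negative weights and a current may have components in $V_n\otimes C_{1-n}$ for any $n$. We work instead with the vectors of weight $n$ whose operator product with themselves vanishes to order $2n$, which we call {\it tight vectors}. They generate $V_L$, and we prove that they cannot involve the part of $V$ which commutes with a Cartan subalgebra. From this we deduce that a strongly rational holomorphic VOA has a free field realization if and only if it is the VOA of a positive-definite even unimodular lattice (Theorem \ref{main}). To our knowledge, no strongly rational VOA was previously known to have no free field realization in this sense.

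The algebra $V^\natural\otimes V_{I\!I_{1,1}}$ appears in the work of R. Borcherds on monstrous moonshine \cite{Bo}. G. H\"ohn observed that it differs from $V_{I\!I_{25,1}}$, because the Lie algebras obtained from their conformal structures are different \cite{H}. Y. Moriwaki studied isomorphisms $V\otimes V_{I\!I_{1,1}}\cong V'\otimes V_{I\!I_{1,1}}$ which preserve given Heisenberg subalgebras \cite{Mo}, and this theory was developed further by S. M\"oller and B. Rayhaun \cite{MR}. We need two things from \cite{Mo}: the theorem that a holomorphic subalgebra splits off, and the device of changing the weight of a vector by tensoring it with a vertex operator of a hyperbolic lattice. A related question, which unitary VOAs embed in free fermions, was raised by J. Tener \cite{Te}.

We remark that the analysis of locally nilpotent derivations through their extreme components is an established method. It was used by D. Peterson and V. Kac for Kac--Moody algebras \cite{PK} and by L. Makar-Limanov for affine varieties \cite{ML}.

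\vspace{3mm}

{\it Organization of the paper}\quad
Section \ref{sec_pre} collects the known results that we use. By a theorem of G. Mason \cite{Ma}, a holomorphic VOA $V$ contains a subalgebra $W\otimes V_K$, where $K$ is a lattice spanning a Cartan subalgebra $\h$ of $V_1$ and $W$ is the commutant of $\h$. Our goal is to prove that $W$ is trivial when $V$ has a free field realization.

In Section \ref{sec_tight}, we count the zeros of a four-point function and describe the extreme components of a tight vector. As a first consequence, every free field realization of $V$ can be replaced by one which preserves weights (Proposition \ref{graded}).

In Section \ref{sec_rigid}, we prove that every tight vector in $W\otimes V_L$ lies in $V_L$ (Theorem \ref{independent}). After a hyperbolic lattice is added, a tight vector yields a locally nilpotent derivation, and so a deformation of the subalgebra $V$. We show that this deformation is trivial by exchanging the deformed copy of $V$ with a second copy. This already settles the case of the moonshine module.

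In Section \ref{sec_descent}, we treat the case $V_1\neq0$. The image of $\h$ need not lie in the standard Heisenberg subalgebra of $V_L$. We construct a new realization for which it does, by a descent which uses a Poincar\'e lemma for a free fermion (Theorem \ref{descent}).

The final section contains the main theorem and its consequences.

\tableofcontents

\section{Preliminaries}\label{sec_pre}

All vector spaces are complex unless stated otherwise. We write $a\doteq b$ if $a$ is a non-zero scalar multiple of $b$. General references for this section are \cite{FHL,FLM,Ka}.

\subsection{Vertex superalgebras}

Let $A$ be a vertex superalgebra with vacuum $\vac$, translation operator $T$ and fields $Y(a,z)=\sum_n a(n)z^{-n-1}$. A homomorphism is an even linear map preserving $\vac$ and all the products $a(n)b$. For vectors $a,b$ of parities $|a|,|b|$, we have
\begin{align}
a(n)b&=-(-1)^{|a||b|}\sum_{i\geq0}(-1)^{n+i}\frac{T^i}{i!}\,b(n+i)a, \label{skew}\\
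(a(-1)b)(n)&=\sum_{i\geq0}\bigl(a(-1-i)b(n+i)+(-1)^{|a||b|}b(n-1-i)a(i)\bigr).\label{normal}
\end{align}

Let $\ord(a,b)\in\Z\cup\{\infty\}$ be the order of vanishing of $Y(a,z)b$ at $z=0$. We use the same notation when $b$ lies in a module. The order is symmetric in $a,b\in A$ by \eqref{skew}, it is preserved by injective homomorphisms, and
$$\ord(a\otimes a',b\otimes b')=\ord(a,b)+\ord(a',b').$$
We say that $a$ and $b$ {\it commute} if $\ord(a,b)\geq0$. The vectors commuting with a given set form a subalgebra, its {\it commutant}.

We call $A$ {\it graded} if $A=\bigoplus_{n\in\frac12\Z}A_n$, where $A_n$ has parity $2n$, $\vac\in A_0$ and $A_m(k)A_n\subset A_{m+n-k-1}$. A vector $a\in A_n$ is {\it homogeneous of weight} $\wt a=n$. Negative weights and infinite dimensional $A_n$ are allowed. A homomorphism is graded if it preserves weights.

\subsection{Lattices and free fields}

A {\it lattice} $L$ is a free abelian group of finite rank with a non-degenerate integral symmetric bilinear form, of any signature. We write $\al^2=(\al,\al)$ and denote the dual lattice by $L^*$. Set $H=\C\otimes_\Z L$, and let $M(1)$ be the polynomial algebra generated by the $h(-k)$ with $h\in H$ and $k>0$. The lattice vertex superalgebra
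$$V_L=\bigoplus_{\al\in L}M(1)e^\al$$
is graded by $\wt e^\al=\al^2/2$ and $\wt h(-k)=k$. It is simple and is generated by the vectors $e^\al$. The commutant of $H$ in $V_L$ is $\C\vac$, and $V_L\otimes V_M\cong V_{L\oplus M}$.

The vectors of $A\otimes M(1)e^\tau$ are said to have {\it momentum} $\tau$. For $x\in A\otimes V_L$, let $x[\tau]$ be the component of momentum $\tau$, and set $\supp x=\{\tau\in L\;|\;x[\tau]\neq0\}$. By a {\it vertex} of a finite set, we mean a vertex of its convex hull.

\begin{dfn}
A free field realization of a vertex algebra $V$ is an injective homomorphism $V\to V_L$ for some lattice $L$.
\end{dfn}

Free fermions and symplectic fermions embed in $V_\Z$, the $\be\ga$-system embeds in $V_L$ with $L$ of signature $(1,1)$ \cite{FMS}, and every Heisenberg vertex algebra of finite rank embeds in some $M(1)$. Furthermore, for any symmetric integer matrix $G$, the matrix
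\begin{equation}\label{double}
\begin{pmatrix}G&I\\ I&0\end{pmatrix}
\end{equation}
is the Gram matrix of a unimodular lattice. Thus the definition also covers vertex operators attached to degenerate forms, and tensor products of all these algebras.

Set $E_\al(z)=\exp(\sum_{k>0}\al(-k)z^k/k)$, which is an invertible power series. If $p,q\in M(1)$ are monomials of degrees $d,d'$ as polynomials, then
\begin{equation}\label{top}
Y(pe^\al,z)qe^\be=\pm z^{(\al,\be)}E_\al(z)\bigl((e^{zT}p)q+r(z)\bigr)e^{\al+\be},
\end{equation}
where all the coefficients of $r(z)\in M(1)((z))$ have degree less than $d+d'$.

Let $a\neq0$ be a vector of momentum $\tau\in L^*$ in a direct sum of modules $V_{L+\nu}$ with $\nu\in L^*$. Up to the invertible operator which shifts the momentum by $\be$, the series $Y(e^\be,z)a$ is equal to
$$z^{(\be,\tau)}E_\be(z)\exp\Bigl(-\sum_{k>0}\be(k)z^{-k}/k\Bigr)a.$$
The last exponential sends $a$ to a polynomial in $z^{-1}$ whose constant term is $a$ and whose degree is bounded independently of $\be$. This proves:

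\begin{lem}\label{pole}
There is an integer $m\geq0$, depending only on $a$, such that
$$(\be,\tau)-m\leq\ord(e^\be,a)\leq(\be,\tau)\quad\text{for any }\be\in L.$$
\end{lem}

\subsection{Holomorphic vertex operator algebras}

A VOA $U$ is {\it of CFT type} if $U=\C\vac\oplus U_1\oplus U_2\oplus\cdots$, and {\it self-dual} if it has a non-degenerate invariant bilinear form. It is {\it strongly rational} if it is also simple, rational and $C_2$-cofinite. By a {\it holomorphic VOA}, we mean a strongly rational VOA which is its own unique irreducible module.

From now on, $V$ is a holomorphic VOA with conformal vector $\omega$. It is finitely generated \cite{GN}, and every weak $V$-module is a direct sum of copies of $V$ \cite{ABD}. The only vectors of $V$ killed by all the $v(n)$ with $n\geq0$ are the multiples of $\vac$. This gives the following result, whose proof is unchanged for superalgebras:

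\begin{prop}[{\cite[Section 4.1]{Mo}}]\label{split}
Let $N$ be a weak $V$-module and let $C$ be the space of vectors killed by all the $v(n)$ with $v\in V$ and $n\geq0$. Then $V\otimes C\to N$, $v\otimes c\mapsto v(-1)c$, is an isomorphism of $V$-modules. If $N$ is a vertex superalgebra containing $V$, then it is an isomorphism of vertex superalgebras.
\end{prop}

Let $j:V\to V_L$ be a free field realization, and let $C\subset V_L$ be the commutant of $j(V)$. By Proposition \ref{split}, there is an injective homomorphism
\begin{equation}\label{iota}
\iota:V_L\to V\otimes V_L,\qquad j(v)(-1)c\mapsto v\otimes c\quad(v\in V,\ c\in C).
\end{equation}
It satisfies $\iota(j(v))=v\otimes\vac$, and it is graded if $j$ is.

The Lie algebra $V_1$ is reductive. We fix a Cartan subalgebra $\h$. The form given by $h(1)h'=(h,h')\vac$ is non-degenerate on $\h$, and we let $\omega_\h$ be the conformal vector of the Heisenberg algebra generated by $\h$ (see \cite{Ma}).

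\begin{thm}[{\cite[Theorem 1]{Ma}}]\label{mason}
The largest subVOA of $V$ with conformal vector $\omega_\h$ is a lattice VOA $V_K$, where $K\subset\h$ is a positive-definite even lattice of rank $\dim\h$.
\end{thm}

As a $V_K$-module, $V$ is a direct sum of modules $V_{K+\nu}$ with $\nu\in K^*$ \cite{DLM}. Thus $V=\bigoplus_{\nu\in K^*}V^\nu$, where $h(0)$ acts on $V^\nu$ by $(h,\nu)$ for $h\in\h$. We call $\nu$ the {\it charge}, to distinguish it from the momentum in $L$. If $W$ is the commutant of $\h$ in $V$, then
\begin{equation}\label{WK}
\bigoplus_{\xi\in K}V^\xi=W\otimes V_K.
\end{equation}
The algebra $W$ is a VOA with conformal vector $\omega-\omega_\h$ and with the grading induced from $V$. A vector of $W_1$ centralizes $\h$ and is orthogonal to $\h$, so it is zero. The invariant form of $V$ is non-degenerate on $V^0$, and $V^0$ is the orthogonal sum of $W$ and $\sum_{k>0}\h(-k)V^0$. Thus we obtain:

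\begin{lem}\label{coset}
The VOA $W$ is self-dual of CFT type, and $W_1=0$. If $W=\C\vac$, then $V=V_K$.
\end{lem}

\section{Tight vectors}\label{sec_tight}

The vector $e^\al$ satisfies $\ord(e^\al,e^\al)=2\wt e^\al$, and this equation makes no reference to a Heisenberg subalgebra. Section \ref{sub_order} studies its solutions, and Section \ref{sub_graded} uses them to remove the inhomogeneous terms from a free field realization.

\subsection{Order of vanishing}\label{sub_order}

\begin{dfn}
A non-zero homogeneous vector $a$ of a graded vertex superalgebra is tight if $\ord(a,a)\geq2\wt a$.
\end{dfn}

We consider the following condition on a graded vertex superalgebra $A$:
\begin{enumerate}
\item[(P)] $\ord(a,a)\leq2\wt a$ for any non-zero homogeneous $a\in A$.
\end{enumerate}

\begin{lem}\label{fourpoint}
A self-dual VOA $U$ of CFT type satisfies {\rm (P)}. If $U_1=0$, then its tight vectors are the non-zero multiples of $\vac$.
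\end{lem}

\begin{proof}
Let $0\neq u\in U_n$ with $n\geq1$, and set $m=\ord(u,u)$. We may assume that $m\geq0$. Self-duality gives $L(1)U_1=0$ \cite{Li}, so $U$ is spanned by derivatives of quasi-primary vectors. Write $u=\sum_{i=k}^nT^{n-i}q_i$, where $q_i$ is quasi-primary of weight $i$, $k\geq1$ and $q_k\neq0$. Choose a quasi-primary $p\in U_k$ which is not orthogonal to $q_k$.

We use the vacuum correlation functions of $U$, which are rational with poles only on the diagonals \cite{FHL}. We have $\langle Y(u,z)Y(p,w)\rangle\doteq(z-w)^{-n-k}$. Hence the leading term of $Y(u,z)p$ is a non-zero multiple of $z^{-n-k}\vac$. Fix distinct points $w_0,w_1,w_2\in\C$ and set
$$G(z)=\langle Y(u,z)Y(u,w_0)Y(p,w_1)Y(p,w_2)\rangle .$$
This function has poles of order exactly $n+k$ at $w_1$ and $w_2$, and no other poles. It vanishes to order at least $m$ at $w_0$. It vanishes to order at least $n+k$ at infinity, since a quasi-primary field of weight $i$ decays like $z^{-2i}$. Comparing the numbers of zeros and poles, we get
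$$m\leq n+k\leq2n.$$

If $m=2n$, then $k=n$ and
$$G(z)\doteq\frac{(z-w_0)^{2n}}{(z-w_1)^{2n}(z-w_2)^{2n}}.$$
Since $w_0\neq w_2$, the coefficient of $(z-w_1)^{-2n+1}$ in the expansion at $w_1$ is non-zero. This coefficient is a correlation function containing the vector $u(2n-2)p\in U_1$. Therefore $U_1\neq0$.
\end{proof}

\begin{lem}\label{vertex}
If $A$ satisfies {\rm (P)}, then so does $A\otimes V_L$. If $x\in A\otimes V_L$ is tight and $\ga$ is a vertex of $\supp x$, then $x[\ga]=a\otimes e^\ga$ for a tight vector $a\in A$.
\end{lem}

\begin{proof}
Let $x\neq0$ have weight $n$, let $\ga$ be a vertex of $\supp x$, and let $m\leq\ord(x,x)$ be an integer. The component of $Y(x,z)x$ of momentum $2\ga$ is $Y(x[\ga],z)x[\ga]$, so this series vanishes to order at least $m$.

Write $x[\ga]=\sum_pa_p\otimes pe^\ga$, where $p$ runs over distinct monomials and $a_p\neq0$. Let $d$ be the largest degree which occurs. Order the monomials first by weight and then lexicographically, and let $p_0$ be the least one of degree $d$ which occurs. Since $T$ raises the weight, \eqref{top} shows that the coefficient of $p_0^2e^{2\ga}$ in $E_\ga(z)^{-1}Y(x[\ga],z)x[\ga]$ is $\pm z^{\ga^2}Y(a_{p_0},z)a_{p_0}$. Hence
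$$m-\ga^2\leq\ord(a_{p_0},a_{p_0})\leq2\wt a_{p_0}=2n-\ga^2-2\wt p_0 .$$
Thus $m\leq2n$. If $m=2n$, then $p_0=1$, so $d=0$ and $a_{p_0}$ is tight.
\end{proof}

By Lemma \ref{fourpoint} and Lemma \ref{vertex}, we obtain:

\begin{cor}\label{norm}
Let $U$ be a self-dual VOA of CFT type with $U_1=0$, and let $x\in U\otimes V_L$ be tight. Then $\ga^2=2\wt x$ for any vertex $\ga$ of $\supp x$.
\end{cor}

\subsection{Graded realizations}\label{sub_graded}

\begin{prop}\label{graded}
If $V$ embeds in $V_L$, then there is a graded embedding of $V$ in $V_L$.
\end{prop}

\begin{proof}
Let $j$ be an embedding and let $\iota$ be as in \eqref{iota}. If $a$ is the component of $\iota(e^\al)$ of lowest weight, then
$$\ord(a,a)\geq\ord(\iota(e^\al),\iota(e^\al))=\al^2.$$
Since $V\otimes V_L$ satisfies (P), we have $\wt a\geq\wt e^\al$. The vectors $e^\al$ generate $V_L$, so $\iota$ does not lower weights. Its weight-preserving part $\bar\iota$ is therefore a homomorphism, and $\bar\iota$ is injective because $V_L$ is simple.

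Let $0\neq v\in V_n$, and let $b$ be the component of $j(v)$ of lowest weight. Then $\bar\iota(b)\neq0$ is the component of $\iota(j(v))=v\otimes\vac$ of lowest weight. Hence $\wt b=n$, and the weight-preserving part of $j$ is an injective homomorphism.
\end{proof}

\section{Rigidity of holomorphic factors}\label{sec_rigid}

Corollary \ref{norm} controls the vertices of the support of a tight vector, but says nothing about the other components. The aim of this section is the following theorem:

\begin{thm}\label{independent}
Let $\xi\in K$ and let $x\in V^\xi\otimes V_L$ be tight. Then $x=e^\xi\otimes c$ for some $c\in V_L$.
\end{thm}

In Section \ref{sub_deform}, we show that the subalgebra $V\subset V\otimes V_L$ cannot be deformed by terms whose momenta lie in an open half-space. The theorem is deduced from this in Section \ref{sub_indep}.

\subsection{One-sided deformations}\label{sub_deform}

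\begin{prop}\label{rigid}
Let $\rho:V\to V\otimes V_L$ be a graded homomorphism such that:
\begin{enumerate}
\item[D1)] $\rho(h)=h\otimes\vac$ for any $h\in\h$;
\item[D2)] there is a linear functional on $\R\otimes L$ which is positive on $\supp(\rho(v)-v\otimes\vac)$ for any $v\in V$.
\end{enumerate}
Then $\rho(v)=v\otimes\vac$ for any $v\in V$.
\end{prop}

\begin{proof}
Suppose not. Let $v_1,\dots,v_s$ generate $V$. By (D2), the supports of the vectors $\rho(v_i)-v_i\otimes\vac$ span a non-zero polyhedral cone which contains no line. This cone contains $\supp\rho(v)$ for any $v\in V$. Choose an extreme ray $\R_{\geq0}\tau$. If we keep only the components of $\rho(v)$ with momentum on this ray, we again obtain a homomorphism which satisfies the hypotheses and differs from $v\mapsto v\otimes\vac$. Thus we may assume that all the momenta of $\rho(V)$ lie on $\R_{\geq0}\tau$, and that $\tau$ is the smallest non-zero one.

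\medskip
{\it The case $\tau^2>0$.}
Set $\delta(v)=\rho(v)[\tau]$. Identifying $V$ with $V\otimes\vac$, we have
$$\delta(u(n)v)=\delta(u)(n)v+u(n)\delta(v).$$
Since $\delta(\h)=0$, the vector $y=\delta(\omega)=\delta(\omega-\omega_\h)$ commutes with $\h$. So $y$ is a vector of weight $2$ in $W\otimes M(1)e^\tau$. The weights of $M(1)e^\tau$ are positive and $W_1=0$, which forces $y\in\vac\otimes V_L$. Then $y$ commutes with $\omega$, and
$$2y=\delta(\omega(1)\omega)=y(1)\omega+\omega(1)y=0.$$
It follows that $\delta(Tv)=\delta(\omega(0)v)=(T\otimes1)\delta(v)$. On the other hand, $\rho$ commutes with translation, so $\delta(Tv)=(T\otimes1+1\otimes T)\delta(v)$. Since $T$ is injective on $M(1)e^\tau$, we get $\delta=0$, a contradiction.

\medskip
{\it The case $\tau^2\leq0$.}
The algebra $B=V\otimes V\otimes V_L$ contains two commuting copies of $V$, given by
$$i_1(v)=v\otimes\vac\otimes\vac,\qquad i_2(v)=\vac\otimes\rho(v).$$
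Let $D$ be their common commutant. Applying Proposition \ref{split} twice, we get $B\cong i_1(V)\otimes i_2(V)\otimes D$. Hence there is a graded automorphism $\sigma$ of $B$ which fixes $D$ pointwise and exchanges $i_1(v)$ with $i_2(v)$ for any $v\in V$.

Choose $\be\in L$ with $(\be,\tau)<0$ and set $b=\vac\otimes\vac\otimes e^\be$. Let $N$ (resp. $N^+$) be the span of the vectors of $B$ of momentum $\be+t\tau$ with $t\geq0$ (resp. $t>0$). Both spaces are stable under the two copies of $V$. By Proposition \ref{split}, they correspond to $i_1(V)\otimes i_2(V)\otimes(N\cap D)$ and $i_1(V)\otimes i_2(V)\otimes(N^+\cap D)$, so they are stable under $\sigma$. On $N/N^+$, the vector $i_2(v)$ acts as $\vac\otimes v\otimes\vac$. The class of $b$ is therefore killed by the non-negative modes of both copies, which means that $b\in(N\cap D)+N^+$. Consequently,
$$\sigma(b)\in b+N^+.$$

The vector $b$ is tight, and by (D1) it commutes with $i_1(\h)$ and $i_2(\h)$. The same then holds for $\sigma(b)$, so $\sigma(b)$ is a tight vector in $W\otimes W\otimes V_L$. Let $t\geq0$ be maximal with $\be+t\tau\in\supp\sigma(b)$. Corollary \ref{norm} for $U=W\otimes W$ gives $(\be+t\tau)^2=\be^2$. Since $(\be,\tau)<0$ and $\tau^2\leq0$, we must have $t=0$, that is, $\sigma(b)=b$.

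Now $b$ commutes with $i_1(V)$, so $b=\sigma(b)$ commutes with $i_2(V)$. Some $\rho(v)$ has a non-zero component of momentum $\tau$, and Lemma \ref{pole} gives $(\be,\tau)\geq0$. This contradicts the choice of $\be$.
\end{proof}

\subsection{Tight vectors in $V\otimes V_L$}\label{sub_indep}

We need the following standard observation.

\begin{lem}\label{nilpotent}
If $a$ is an even vector of a vertex superalgebra and $\ord(a,a)\geq1$, then $a(0)$ is locally nilpotent.
\end{lem}

\begin{proof}
Given a vector $b$, choose $m\geq1$ with $\ord(a,b)\geq-m$. The modes of $a$ commute with each other, so
$$(z_1\cdots z_k)^mY(a,z_1)\cdots Y(a,z_k)b$$
is a symmetric power series. It vanishes for $z_1=z_2$, since $a(-1)a=0$. Each homogeneous part is therefore divisible by $\prod_{i<l}(z_i-z_l)$, and there are no terms of degree less than $k(k-1)/2$. The vector $a(0)^kb$ is a coefficient of degree $k(m-1)$, so it is zero for $k\geq2m$.
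\end{proof}

\begin{proof}[Proof of Theorem \ref{independent}]
By \eqref{WK}, we may regard $x$ as a vector of $(W\otimes V_L)\otimes V_K$ whose support in $K$ is $\{\xi\}$. By Lemma \ref{vertex}, it is the tensor product of $e^\xi$ and a tight vector of $W\otimes V_L$. It is thus enough to show that a tight vector $x\in W\otimes V_L$ lies in $\vac\otimes V_L$.

Let $n=\wt x$. As in \cite[Section 5.1]{Mo}, we bring $x$ to weight one by adding a hyperbolic lattice. Let $M$ be the lattice \eqref{double} for the $1\times1$ matrix $G=(2-2n)$, let $\mu$ be its first basis vector, and set
$$a=x\otimes e^\mu\in V\otimes V_{L\oplus M}.$$
Then $\wt a=1$, $\ord(a,a)\geq2$, and $a$ commutes with $\h$. By Lemma \ref{nilpotent}, $\exp a(0)$ is a graded automorphism of $V\otimes V_{L\oplus M}$. Its restriction to $V$ satisfies (D1). It also satisfies (D2), because the momenta of $a(0)^kv$ lie in $L+k\mu$. Proposition \ref{rigid} gives
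$$0=a(0)v=\sum_{k\geq0}x(k)v\otimes\frac{T^ke^\mu}{k!}\quad\text{for any }v\in V.$$
The vectors $T^ke^\mu$ are linearly independent. Hence $x$ commutes with $V$, and $x\in\vac\otimes V_L$.
\end{proof}

\begin{cor}\label{nocurrent}
If $V_1=0$ and $V\neq\C\vac$, then $V$ has no free field realization.
\end{cor}

\begin{proof}
Otherwise, there is a graded realization $V\to V_L$ by Proposition \ref{graded}. The vectors $\iota(e^\al)$ are tight and $V=V^0$, so Theorem \ref{independent} gives $\iota(V_L)\subset\vac\otimes V_L$. But $\iota(V_L)$ contains $V\otimes\vac$.
\end{proof}

\section{Cartan subalgebras and descent}\label{sec_descent}

For a graded free field realization $j:V\to V_L$, let $S(j)\subset\Q\otimes L$ be the rational span of the differences
$$\tau-\tau'\qquad(\tau\in\supp j(v),\ \tau'\in\supp j(v'),\ v,v'\in V^\nu,\ \nu\in K^*).$$
Thus $S(j)=0$ means that the charge of a vector determines the momentum of its image. This section is devoted to the following theorem:

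\begin{thm}\label{descent}
If $S(j)\neq0$, then $V$ has a graded free field realization $j'$ with $\dim S(j')<\dim S(j)$.
\end{thm}

We fix $j$ with $S=S(j)\neq0$. In Section \ref{sub_generic}, we choose vectors $e^\la\in V_K$ and $e^\al\in V_L$ in general position. In Section \ref{sub_fermion}, we turn them into commuting fermions and find a formal automorphism which sends both to lattice vertex operators. The realization $j'$ is constructed in Section \ref{sub_new}.

\subsection{Generic momenta}\label{sub_generic}

By Proposition \ref{split}, $V_L$ is graded by charge with respect to $j(\h)$. For $\al\in L$, let $P(\al)\subset K^*$ be the finite set of charges which occur in $e^\al$. Since $e^{\al+\be}$ is, up to sign, a coefficient of $Y(e^\al,z)e^\be$, we have
\begin{equation}\label{sumset}
P(\al+\be)\subset P(\al)+P(\be).
\end{equation}
Let $\ka$ be a vertex of $P(\al)$, and let $a$ be the component of $e^\al$ of charge $\ka$. Then $a$ is tight. As $V_L$ satisfies (P), the vector $a(-\al^2-1)a$ is non-zero, and it is the component of $\pm e^{2\al}$ of charge $2\ka$. So $2\ka$ is a vertex of $P(2\al)$, and by induction
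\begin{equation}\label{power}
N\ka\in P(N\al)\quad\text{whenever $N$ is a power of }2.
\end{equation}

We say that $\la$ {\it selects} $\ka$ from a finite set $P$ if $\ka$ is the only point of $P$ at which $(\la,-)$ is minimal.

\begin{lem}\label{cone}
Let $l$ be the rank of $L$. There are $\la\in K$, linearly independent $\al_1,\dots,\al_l\in L$ and $\ka_1,\dots,\ka_l\in K^*$ such that $\la$ selects $\sum n_i\ka_i$ from $P(\sum n_i\al_i)$ for any positive integers $n_i$.
\end{lem}

\begin{proof}
By induction on $k\leq l$, we construct $\la\in K$, linearly independent $\al_1,\dots,\al_k$, and $\ka_1,\dots,\ka_k$ such that $\la$ selects $\ka_i$ from $P(\al_i)$ and
$$\ka\in P(\al),\qquad\text{where }\ka=\sum\ka_i,\quad\al=\sum\al_i.$$
By \eqref{sumset}, $\la$ then selects $\ka$ from $P(\al)$. For $k=0$, take $\la=0$.

Suppose that $k<l$, and choose $\be\in L$ outside the span of the $\al_i$. The function $f(\be')=\min\{(\la,\nu)\;|\;\nu\in P(\be')\}$ is integer valued, and it is superadditive by \eqref{sumset}. So the sequence $f(N\al+\be)-Nf(\al)$ is non-decreasing. When $N$ is a power of $2$, we have $f(N\al)=Nf(\al)$ by \eqref{power}, and the $N$-th term is at most $-f(-\be)$. Hence the sequence is eventually constant.

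Let $\Phi_N$ be the set of points of $P(N\al+\be)-N\ka$ at which $(\la,-)$ is minimal. For large $N$, \eqref{sumset} gives $\Phi_{N+1}\subset\Phi_N$. These sets are finite and non-empty, so we can fix $N$ with $\Phi_{N+1}=\Phi_N$. Choose $\la'\in K$ which selects a point $\phi$ from $\Phi_N$. Set
$$\al_{k+1}=N\al+\be,\qquad\ka_{k+1}=N\ka+\phi,$$
and replace $\la$ by $N'\la+\la'$ with $N'$ large. The new $\la$ selects $\ka_i$ from $P(\al_i)$ for $i\leq k+1$. Since $\phi\in\Phi_{N+1}$, we have $\ka+\ka_{k+1}\in P(\al+\al_{k+1})$. This completes the induction.

Finally, let $k=l$ and let $N\geq\max n_i$ be a power of $2$. By \eqref{power} and \eqref{sumset}, $N\ka$ is the sum of a point of $P(\sum n_i\al_i)$ and of $N-n_i$ points of each $P(\al_i)$. The first point is itself a sum of $n_i$ points of each $P(\al_i)$. Pairing with $\la$, we see that every point taken from $P(\al_i)$ is $\ka_i$. Thus $\sum n_i\ka_i$ lies in $P(\sum n_i\al_i)$, and $\la$ selects it by \eqref{sumset}.
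\end{proof}

\begin{lem}\label{generic}
There are $\la,\ka\in K$ and $\al,\ga\in L$ such that:
\begin{enumerate}
\item[G1)] $\la$ selects $\ka$ from $P(\al)$;
\item[G2)] $\al$ selects $\ga$ from $\supp j(e^\la)$, $j(e^\la)[\ga]\doteq e^\ga$ and $\ga^2=\la^2$;
\item[G3)] $\ord(e^\al,j(e^\la))\geq(\al,\ga)$;
\item[G4)] $\al$ is not orthogonal to $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\la$, $\al=\sum n_i\al_i$ and $\ka=\sum n_i\ka_i$ as in Lemma \ref{cone}. By avoiding finitely many hyperplanes, we can choose the $n_i$ so that (G4) holds and $\al$ selects some $\ga$ from $\supp j(e^\la)$. Since $j(e^\la)$ is tight, (G2) follows from Lemma \ref{vertex} with $A=\C$. Now multiply all the $n_i$ by a large multiple of $[K^*:K]$. Then $\ka\in K$, and (G3) follows from the lower bound in Lemma \ref{pole}, applied to the components $j(e^\la)[\tau]$ with $\tau\neq\ga$.
\end{proof}

\subsection{Straightening a fermion}\label{sub_fermion}

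Let $\psi,\psi^*$ be odd vectors of a vertex superalgebra such that
\begin{equation}\label{fermion}
\psi(n)\psi=\psi^*(n)\psi^*=0,\qquad\psi(n)\psi^*=\delta_{n,0}\vac\qquad(n\geq0).
\end{equation}
The operator $\mathcal{N}=\sum_{k\geq0}\psi^*(-k-1)\psi(k)$ is a locally finite sum of commuting idempotents. So it is diagonalizable with non-negative integer eigenvalues. It satisfies $[\mathcal{N},T]=0$ and $[\mathcal{N},\psi(k)]=-\psi(k)$ for $k\geq0$. The next lemma is the usual homotopy formula of the Poincar\'e lemma, with $\mathcal{N}$ as the Euler vector field.

\begin{lem}\label{poincare}
Let $b$ be an odd vector with $\psi(n)b+b(n)\psi=0$ for any $n\geq0$. Then $a=\psi^*(-1)(\mathcal{N}+1)^{-1}b$ satisfies $a(0)\psi=-b$.
\end{lem}

\begin{proof}
By \eqref{skew}, the map $b\mapsto\psi(n)b+b(n)\psi$ on odd vectors lowers the eigenvalue of $\mathcal{N}$ by one. Hence $b'=(\mathcal{N}+1)^{-1}b$ satisfies the same equations as $b$. By \eqref{normal},
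$$a(0)\psi=\sum_{k\geq0}\psi^*(-k-1)b'(k)\psi-b'=-(\mathcal{N}+1)b'=-b.\qedhere$$
\end{proof}

Fix $\la,\ka,\al,\ga$ as in Lemma \ref{generic}. By \eqref{double}, there is a lattice $M$ with vectors $\mu,\mu'$ such that
$$\mu^2=1-\la^2,\qquad{\mu'}^2=1-\al^2,\qquad(\mu,\mu')=-(\al,\ga).$$
In $F=V_L\otimes V_M$, consider the odd vectors of weight $1/2$
$$x\doteq j(e^\la)\otimes e^\mu,\qquad y=e^\al\otimes e^{\mu'},\qquad\psi=e^{\ga+\mu},\qquad\psi^*\doteq e^{-\ga-\mu},$$
normalized so that $x[\ga+\mu]=\psi$ and \eqref{fermion} holds. The vector $x$ commutes with itself, and it commutes with $y$ by (G3). The vectors $\psi$ and $\psi^*$ commute with $y$ because $(\ga+\mu,\al+\mu')=0$.

Define the {\it height} of a vector of $F$ of momentum $\tau$ to be $(\al,\tau)$. Let $\widehat{F}$ be the space of formal sums $\sum_{d\geq d_0}b_d$, where $d_0\in\Z$ and $b_d\in F$ has height $d$. All the products $a(n)b$ extend to $\widehat{F}$. If $a\in F$ is even of positive height, then $\exp a(0)$ is a bijection of $\widehat{F}$ which preserves the vacuum and the products.

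\begin{prop}\label{straight}
There is an injective linear map $g:F\to\widehat{F}$ such that:
\begin{enumerate}
\item $g$ preserves the vacuum, the products and the weights;
\item $g$ changes momenta only by elements of $S$;
\item $g(x)=\psi$ and $g(y)=y$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct vectors $a_d\in F$ of weight one and height $d$, for $d\geq1$, which commute with $y$ and have support in $S$, such that
$$\exp a_d(0)\cdots\exp a_1(0)\,x-\psi$$
involves only heights greater than $(\al,\ga)+d$. For $d=0$, this holds by (G2).

Suppose that $a_1,\dots,a_{d-1}$ are given, and set $x'=\exp a_{d-1}(0)\cdots\exp a_1(0)\,x$. Let $b$ be the component of $x'$ of height $(\al,\ga)+d$. It has weight $1/2$ and support in $\ga+\mu+S$. The exponentials fix $y$, so $x'(n)y=x'(n)x'=0$ for $n\geq0$. Taking components of fixed height, we find that $b$ commutes with $y$ and that $\psi(n)b+b(n)\psi=0$ for $n\geq0$.

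Let $a_d$ be the vector given by Lemma \ref{poincare}. It has weight one, height $d$ and support in $S$, since $\mathcal{N}$ preserves weights and momenta. It commutes with $y$, since $\psi$, $\psi^*$ and $b$ do. The equation $a_d(0)\psi=-b$ shows that $\exp a_d(0)$ removes the term $b$.

The products $\exp a_d(0)\cdots\exp a_1(0)$ converge in each height, and their limit $g$ has the three properties. It is injective because it fixes the component of lowest height of any vector.
\end{proof}

\subsection{The new realization}\label{sub_new}

We now compare charges with momenta after applying $g$.

\begin{lem}\label{inequality}
Let $u\in F$ have charge $\xi\in K$, and suppose that $g(u)\doteq e^\eta$ with $\eta\in L\oplus M$. If $v\in V^\nu$ and the momentum $\tau$ occurs in $g(j(v))$, then $(\eta,\tau)\geq(\xi,\nu)$.
\end{lem}

\begin{proof}
For $N$ a power of $2$, define $u_N\in F$ by $u_1=u$ and $u_{2N}=u_N(-N^2\eta^2-1)u_N$. Then $u_N$ has charge $N\xi$ and $g(u_N)\doteq e^{N\eta}$. By Proposition \ref{straight}, $u_N$ is tight. We apply Theorem \ref{independent} to its image under $\iota\otimes1:F\to V\otimes F$, and find that this image has the form $e^{N\xi}\otimes c$. By Lemma \ref{pole},
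$$\ord(u_N,j(v))=\ord(e^{N\xi},v)\geq N(\xi,\nu)-m,$$
where $m$ does not depend on $N$. Applying $g$ and separating momenta, we get the same lower bound for $\ord(e^{N\eta},g(j(v))[\tau])$. By Lemma \ref{pole} again, $N(\eta,\tau)\geq N(\xi,\nu)-m$. Now let $N$ tend to infinity.
\end{proof}

\begin{lem}\label{product}
For any sufficiently large integer $R$, there is a vector $u\in F$ of charge $R\la+\ka$ with $g(u)\doteq e^{R(\ga+\mu)+\al+\mu'}$.
\end{lem}

\begin{proof}
Set $x_R=x(-R)\cdots x(-1)\vac$ and $u=x_R(-1)y$. Computing in $V_K\otimes V_M$ and in $V_{L\oplus M}$, we get
$$x_R\doteq j(e^{R\la})\otimes e^{R\mu},\qquad g(x_R)\doteq e^{R(\ga+\mu)}.$$
Since $g(y)=y$ and $(\ga+\mu,\al+\mu')=0$, the formula for $g(u)$ follows.

For $\nu\in P(\al)$, let $y_\nu$ be the component of $y$ of charge $\nu$, and set $q_\nu=(\la,\nu)+(\mu,\mu')$. Lemma \ref{pole}, applied to $V_L$ as a module over $j(V_K)$, gives
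$$Rq_\nu-m\leq\ord(x_R,y_\nu)\leq Rq_\nu$$
with $m$ independent of $R$. The vector $x$ has charge $\la$ and commutes with $y$, so it commutes with each $y_\nu$. The upper bound for $R=1$ then gives $q_\ka\geq0$. By (G1), $q_\nu>0$ for $\nu\neq\ka$, and the lower bound gives $x_R(-1)y_\nu=0$ for these $\nu$ when $R$ is large. Hence $u=x_R(-1)y_\ka$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
Let $v\in V^\nu$, and let $\tau$ be a momentum occurring in $g(j(v))$. By Proposition \ref{straight} (2), $\tau\in L$. We apply Lemma \ref{inequality} to $x$, and to the vector $u$ of Lemma \ref{product} for one fixed large $R$. This gives
$$(\ga,\tau)\geq(\la,\nu),\qquad(R\ga+\al,\tau)\geq(R\la+\ka,\nu).$$
Let $j'(v)$ be the sum of the components of $g(j(v))$ for which both inequalities are equalities. These components have the same height $(\al,\tau)=(\ka,\nu)$, so $j'(v)\in F$. Extend $j'$ linearly to $V$.

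The difference between the two sides of each inequality is non-negative and is additive in $(\tau,\nu)$. It follows that $j':V\to F=V_{L\oplus M}$ preserves all the products. It also preserves the vacuum and the weights, and it is injective because $V$ is simple.

For fixed $\nu$, the momenta of $j'(V^\nu)$ lie in a single coset of $S$ and have the same pairing with $\al$. Thus $S(j')\subset S\cap\al^\perp$, and this is a proper subspace of $S$ by (G4).
\end{proof}

\section{Free field realizations of holomorphic VOAs}

In this section, we combine the previous results and give some applications.

\subsection{The classification}

\begin{thm}\label{main}
For a holomorphic VOA $V$, the following conditions are equivalent:
\begin{enumerate}
\item $V$ has a free field realization;
\item $V\otimes A\cong V_L$ for some vertex superalgebra $A$ and some lattice $L$;
\item $V$ is the lattice VOA of a positive-definite even unimodular lattice.
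\end{enumerate}
\end{thm}

\begin{proof}
It is clear that (3) implies (2) and that (2) implies (1). Assume (1). By Proposition \ref{graded} and Theorem \ref{descent}, there is a graded realization $j:V\to V_L$ with $S(j)=0$. Since $\vac\in V^0$, we have $j(V^0)\subset M(1)$, and so $j(\h)\subset H$. Each $e^\al$ therefore has a single charge $\ka(\al)\in K^*$, which is additive in $\al$.

Let $d=[K^*:K]$ and $\al\in dL$. Then $\ka(\al)\in K$, and Theorem \ref{independent} gives $\iota(e^\al)=e^{\ka(\al)}\otimes c$. This vector commutes with $W\otimes\vac=\iota(j(W))$. Hence $j(W)$ commutes with all the $e^\al$ with $\al\in dL$. The subalgebra which they generate contains $H$, and the commutant of $H$ is $\C\vac$. Thus $W=\C\vac$, and $V=V_K$ by Lemma \ref{coset}. Finally, $K$ is unimodular because $V_K$ has $[K^*:K]$ irreducible modules.
\end{proof}

\subsection{Applications}

The moonshine module is a holomorphic VOA in our sense \cite{Do,DLM,DLM2}, and $V^\natural_1=0$. By Theorem \ref{main}, or already by Corollary \ref{nocurrent}, we obtain:

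\begin{cor}
The moonshine module has no free field realization. In particular, there is no vertex superalgebra $A$ such that $V^\natural\otimes A$ is isomorphic to a lattice vertex superalgebra.
\end{cor}

For $A=V_{I\!I_{1,1}}$ and conformal isomorphisms, the last assertion is the observation of \cite{H} recalled in the introduction.

There are $70$ possible non-zero Lie algebras $V_1$ for a holomorphic VOA of central charge $24$ \cite{Sch,EMS}, and $24$ of them belong to the Niemeier lattices.

\begin{cor}
Exactly $24$ holomorphic VOAs of central charge $24$ have a free field realization, namely those of the Niemeier lattices. In particular, none of the VOAs with one of the other $46$ non-zero Lie algebras has such a realization.
\end{cor}

Since a holomorphic VOA is simple, any homomorphism from it to $V_L$ is injective. This gives:

\begin{cor}
Let $A$ be a vertex superalgebra which admits a homomorphism to a lattice vertex superalgebra. Then any holomorphic VOA which is isomorphic to a vertex subalgebra of $A$ is a lattice VOA.
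\end{cor}

By the Wakimoto and Miura homomorphisms \cite{Fr}, this applies to finite tensor products of free fields, universal affine vertex algebras of simple Lie algebras and universal principal $W$-algebras. So $V^\natural$ is not a coset, a fixed point subalgebra or a kernel of screening operators inside such a tensor product.

\begin{rem}
Theorem \ref{main} does not extend to all strongly rational VOAs. For the Leech lattice $\Lambda$, the fixed point algebra $V_\Lambda^+\subset V_\Lambda$ has no vectors of weight one, and it is the fixed point algebra of an involution of $V^\natural$ \cite{FLM}. Thus the existence of a free field realization can be lost in an extension of order two. Nor can embeddings be replaced by subquotients, in view of \cite{Ro}.
\end{rem}

\end{document}
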